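# A short proof of the Dirichlet principle for the complex $k$-Hessian functional

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Xu proved a Dirichlet principle for the complex $k$-Hessian energy with arbitrary boundary values. They obtained the boundary term of their functional by an inductive symmetrization of $(k+1)$-linear forms. We observe that this term is a primitive, in the normal derivative, of a single elementary symmetric function. The Dirichlet principle for the same functional then follows from one application of the divergence theorem and an elementary maximum principle. The proof covers all admissible $C^{1,1}$ functions and the case of equality.

## 1. Introduction

### 1.1. Notation and statement

Let $X\subset\mathbb C^n=\mathbb R^{2n}$ be a bounded smooth domain. Let $M$ be its boundary, $\nu$ the outward unit normal, and $L(Y,Y')=\langle\nabla_Y\nu,Y'\rangle$ the second fundamental form. Let $J$ be the complex structure and $H=\{\nu,J\nu\}^\perp$ the complex tangent space of $M$. Fix $1\le k\le n$.

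We use the normalization of [WX]. For a real symmetric bilinear form $S$, let $S^{1,1}$ be the Hermitian matrix $\big(S(Z_p,\overline{Z_q})\big)$ in a unitary frame $Z_p=(e_p-\sqrt{-1}Je_p)/\sqrt2$. The complex Hessian is $D^{1,1}u=(D^2u)^{1,1}$. Along $M$, we write $S_H$ for the Hermitian matrix obtained in the same way from the restriction of $S$ to $H$. Thus $L_H$ is the Levi form.

Let $\sigma_j$ be the $j$-th elementary symmetric function of the eigenvalues, with $\sigma_0=1$. The domain is *$(k-1)$-pseudoconvex* if $\sigma_j(L_H)>0$ for $1\le j\le k-1$.

Let $\Gamma$ be the set of Hermitian matrices with $\sigma_1,\dots,\sigma_k>0$. It contains the positive definite matrices. By Gårding's theory [G], it is an open convex cone, and $\sigma_k=0$ on $\partial\Gamma$. For $f\in C^\infty(M)$, define the convex set
$$
\mathcal A_f=\{u\in C^{1,1}(\overline X):\ u|_M=f,\ \ D^{1,1}u\in\overline\Gamma\ \text{ a.e.}\}.
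$$

For a function $u$ with boundary value $f$, put $B_f=(\nabla_M^2f)_H$, where $\nabla^2_M$ is the intrinsic Hessian of $M$. Define
$$
\mathcal E(u)=-\int_Xu\,\sigma_k(D^{1,1}u)+\int_M f\,Q(u),
\qquad
Q(u)=\frac12\int_0^{u_\nu}\sigma_{k-1}(B_f+sL_H)\,ds.
\tag{1}
$$

**Theorem.** *Let $X$ be $(k-1)$-pseudoconvex and let $f\in C^\infty(M)$. There is exactly one $u_f\in\mathcal A_f$ with $\sigma_k(D^{1,1}u_f)=0$ a.e. Every $u\in\mathcal A_f$ satisfies*
$$
\mathcal E(u)\ \ge\ \mathcal E(u_f)=\int_Mf\,Q(u_f),
$$
*with equality only if $u=u_f$.*

### 1.2. Relation to the statement of Wang and Xu

This contains [WX, Theorem 1.1], with the same explicit functional. For smooth $u$, the Gauss formula gives
$$
(D^2u)_H=B_f+u_\nu L_H .
\tag{2}
$$
Call the right side $A$. Substitute $s=u_\nu-r$ in (1) and expand by the binomial theorem:
$$
Q(u)=\frac12\int_0^{u_\nu}\sigma_{k-1}(A-rL_H)\,dr
=\frac1{2k}\sum_{j=1}^k(-1)^{j-1}\binom kj u_\nu^{\,j}\,
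\sigma_{k-1}(\underbrace{L_H,\dots,L_H}_{j-1},\underbrace{A,\dots,A}_{k-j}).
$$
Here $\sigma_{k-1}(\cdot,\dots,\cdot)$ is the polarization of $\sigma_{k-1}$. The last expression is the operator $Q_k(u)$ of [WX, (1.11)], so $\mathcal E$ is their $\mathcal E_{k+1}$.

As in [WX], the boundary term makes sense on $C^2(X)\cap C^2(M)\cap C^1(\overline X)$. For a function in that space whose interior integral diverges, one may assign $\mathcal E$ any value. No such function belongs to $\mathcal A_f$.

The competitors in [WX] form the $C^{1,1}$-closure of the smooth functions with trace $f$ and $D^{1,1}u\in\Gamma$. This closure is contained in $\mathcal A_f$.

### 1.3. Previous work and what is new

For zero boundary values no boundary term is needed, and the variational theory is well established; see [W] for the real case and [Lu] for the complex case. For $k=n$, Bedford and Taylor [BT] studied a Dirichlet principle. Badiane, Lu, Sambou and Zeriahi [BLSZ] recently proved monotonicity and convexity of an energy defined relative to a given maximal plurisubharmonic function.

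For general $k$ and general boundary values, explicit local boundary terms were constructed by Case and Wang [CW] in the real case and by Wang and Xu [WX] in the complex case. The proof in [WX] is the only proof of their theorem that I know. It has three stages.

1. A symmetric $(k+1)$-linear integral is integrated by parts repeatedly.
2. Its boundary terms are symmetrized by induction. This produces $k+1$ symmetric corrections and $2k+1$ remainders, and uses tangential integration by parts on the CR manifold $M$.
3. The first and second variations are computed. Positivity of the Newton tensor and a density argument then give convexity of the functional.

The new ingredient here is formula (1) for $Q$. It shows at once that the variation of the boundary term cancels the flux produced by the interior term, which removes stages 1 and 2. The second variation is also unnecessary, because the first variation already has a sign along the segment from $u_f$ to $u$. The symmetric multilinear form of [WX] becomes a consequence of the calculation (Section 4).

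The other ideas are classical. The divergence identity (5) goes back to Reilly [R], and its connection with rank-one directions belongs to the theory of null Lagrangians [BCO]. Deducing monotonicity of an energy from its first variation is standard in pluripotential theory. Lemma 2 is the Aleksandrov–Bony contact argument [B]. We prove each of these in the form needed.

Section 2 proves the inequality, the case of equality and the uniqueness of $u_f$. The existence of $u_f$ is taken from Krylov's work, as it is in [WX]. Section 3 states the result used and checks its hypotheses.

## 2. The proof

Write $F(S)=\sigma_k(S^{1,1})$, a homogeneous polynomial of degree $k$. We work in real coordinates and sum over repeated indices from $1$ to $2n$.

**Lemma 1 (energy identity).** *Let $u,w\in C^{1,1}(\overline X)$ have the same boundary value $f\in C^\infty(M)$, and put $u_t=(1-t)w+tu$. Then*
$$
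\mathcal E(u)-\mathcal E(w)=(k+1)\int_0^1\!\!\int_X(w-u)\,F(D^2u_t)\,dx\,dt.
\tag{3}
$$

*Proof.* Let $\xi$ be a unit vector and choose the unitary frame with $e_n=\xi$. Then $(\xi\otimes\xi)^{1,1}=\operatorname{diag}(0,\dots,0,\tfrac12)$. Since $\sigma_k$ is the sum of the principal $k\times k$ minors,
$$
F(S+s\,\xi\otimes\xi)=F(S)+\frac s2\,\sigma_{k-1}(S'),
\tag{4}
$$
where $S'$ is $S^{1,1}$ with its last row and column deleted. For $\xi=\nu$ we have $S'=S_H$.

Let $F^{ij}$ and $F^{ij,pq}$ be the first and second derivatives of $F$, taken symmetric in $i,j$ and in $p,q$. Since (4) is affine in $s$, we have $F^{ij,pq}\xi_i\xi_j\xi_p\xi_q=0$ for all $\xi$. Differentiating in $\xi_i$ gives $F^{ij,pq}\xi_j\xi_p\xi_q=0$. So the symmetrization of $F^{ij,pq}$ in $j,p,q$ vanishes, and every smooth $\phi$ satisfies
$$
\partial_j\big(F^{ij}(D^2\phi)\big)=F^{ij,pq}(D^2\phi)\,\phi_{jpq}=0.
\tag{5}
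$$

Suppose first that $u,w\in C^\infty(\overline X)$. Put $v=u-w$ and $a^{ij}=F^{ij}(D^2u_t)$. By (5) and Euler's identity $a^{ij}(u_t)_{ij}=kF(D^2u_t)$,
$$
\begin{aligned}
\partial_t\big(u_tF(D^2u_t)\big)&=vF(D^2u_t)+u_t\,a^{ij}v_{ij}\\
&=(k+1)\,vF(D^2u_t)+\partial_j\Big(a^{ij}\big(u_tv_i-v\,(u_t)_i\big)\Big).
\end{aligned}
\tag{6}
$$
On $M$ we have $u_t=f$, $v=0$ and $v_i=v_\nu\nu_i$. By (4), (2) and (1), the outward flux density of the vector field in (6) is
$$
f\,v_\nu\,a^{ij}\nu_i\nu_j
=\tfrac12\, f\,v_\nu\,\sigma_{k-1}\big(B_f+(u_t)_\nu L_H\big)
=f\,\partial_tQ(u_t).
\tag{7}
$$
By the divergence theorem, the boundary terms in $\frac d{dt}\mathcal E(u_t)$ therefore cancel:
$$
\frac d{dt}\mathcal E(u_t)=-(k+1)\int_Xv\,F(D^2u_t).
$$
Integrating in $t$ proves (3) for smooth functions.

In general, fix $p>2n$. Choose $g_m\in C^\infty(\overline X)$ tending to $\Delta u$ in $L^p$, and solve $\Delta u^{(m)}=g_m$ with $u^{(m)}|_M=f$. Then $u^{(m)}\in C^\infty(\overline X)$, and the $L^p$ estimate for the Laplacian [GT, Lemma 9.17] gives
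$$
\|u^{(m)}-u\|_{W^{2,p}}\le C\|g_m-\Delta u\|_{L^p}\to0.
$$
By Sobolev embedding, $u^{(m)}\to u$ in $C^1(\overline X)$ as well. Approximate $w$ in the same way. The interior integrals in (3) converge by Hölder's inequality, since $p>k$. The boundary integrals converge because, for fixed $f$, $Q(u)$ is a fixed polynomial in $u_\nu$. ∎

**Lemma 2 (comparison).** *Let $u,w\in C^{1,1}(\overline X)$ and let $\Omega\subset X$ be open. Suppose that $D^{1,1}u\in\overline\Gamma$ and $F(D^2w)=0$ a.e. in $\Omega$, and that $u\le w$ on $\partial\Omega$. Then $u\le w$ in $\Omega$.*

*Proof.* Suppose not. For small $\varepsilon>0$, the function $h=u-w+\varepsilon|x|^2$ then satisfies $\max_{\overline\Omega}h>\max_{\partial\Omega}h$. By Rademacher's theorem, there is a null set $N\subset\Omega$ outside which $u$ and $w$ are twice differentiable and both a.e. hypotheses hold. Since $\nabla h$ is Lipschitz, $\nabla h(N)$ is also null.

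Choose $q\notin\nabla h(N)$ so small that $h-q\cdot x$ attains its maximum over $\overline\Omega$ at a point $x_0\in\Omega$. Then $\nabla h(x_0)=q$, so $x_0\notin N$ and $D^2h(x_0)\le0$. Hence $D^2(w-u)(x_0)$ is positive definite. It follows that $D^{1,1}w(x_0)\in\overline\Gamma+\Gamma\subset\Gamma$, which contradicts $F(D^2w(x_0))=0$. ∎

**Proof of the theorem.** Let $u_f\in\mathcal A_f$ be a solution (see Section 3), and let $u\in\mathcal A_f$. Lemma 2 gives $u\le u_f$. In particular, the solution is unique.

Apply (3) with $w=u_f$. The factor $u_f-u$ is nonnegative. So is $F(D^2u_t)$, because $u_t\in\mathcal A_f$. Hence $\mathcal E(u)\ge\mathcal E(u_f)$.

Suppose equality holds. The polynomial $t\mapsto\int_X(u_f-u)F(D^2u_t)$ is nonnegative on $[0,1]$ and has integral zero, so it vanishes at $t=1$. Thus $F(D^2u)=0$ a.e. in $\Omega=\{u<u_f\}$. Since $u=u_f$ on $\partial\Omega$, Lemma 2 with the roles exchanged gives $u_f\le u$ in $\Omega$. So $\Omega$ is empty and $u=u_f$. ∎

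## 3. The reference for the existence of $u_f$

Wang and Xu take the existence of $u_f$ from Krylov's work, remarking that they could not find a good reference for complex $k$-Hessian equations. Zhou [Z, §1.1] points out that Krylov's theorems on Bellman equations cover this case. For completeness we give the reduction. It does not involve $\mathcal E$, and it is the only place where pseudoconvexity is used.

A *defining function* is a function $\rho\in C^\infty(\overline X)$ with $\rho<0$ in $X$, and with $\rho=0$ and $\nabla\rho\neq0$ on $M$. We extend $L$ by zero in the normal direction. We use the following special cases of two published results.

* **Harvey–Lawson [HL, Theorem 5.12].** Let $G$ be a proper open convex cone of real symmetric matrices that contains the positive definite ones. Suppose that at each point of $M$ we have $L+s\,\nu\otimes\nu\in G$ for all large $s$. Then $X$ has a defining function with $D^2\rho\in G$ on $\overline X$.

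* **Krylov [K1, K2].** Let $\mathcal K$ be a nonempty compact set of positive semidefinite matrices of trace one. Suppose that $X$ has a defining function with $a^{ij}\rho_{ij}\ge1$ on $\overline X$ for all $a\in\mathcal K$. Then for each $f\in C^\infty(M)$ there is $w\in C^{1,1}(\overline X)$ with $w|_M=f$ and $\min_{a\in\mathcal K}a^{ij}w_{ij}=0$ a.e.

Take
$$
G=\{S:S^{1,1}\in\Gamma\},\qquad
\mathcal K=\{a=a^{T}:\ \operatorname{tr}a=1,\ \ a^{ij}S_{ij}\ge0\text{ for all }S\in G\}.
$$
Since $G$ contains the positive definite matrices, $\mathcal K$ is a compact set of positive semidefinite matrices. By the separation theorem, $\min_{a\in\mathcal K}a^{ij}S_{ij}$ is positive on $G$, zero on $\partial G$, and negative outside $\overline G$.

Apply (4) with $k$ replaced by each of $1,\dots,k$. Pseudoconvexity then gives $L+s\,\nu\otimes\nu\in G$ for large $s$. So a large multiple of the Harvey–Lawson defining function satisfies Krylov's hypothesis. The resulting function $w$ has $D^2w\in\partial G$ a.e. Hence $w\in\mathcal A_f$ and $\sigma_k(D^{1,1}w)=0$ a.e., as required.

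## 4. Further consequences

Nothing in this section is needed for the theorem.

**A sharp remainder.** For $A,A'\in\overline\Gamma$ one has $\sigma_k(A+A')\ge\sigma_k(A)$ by [G]. So in (3) with $w=u_f$ we have $F(D^2u_t)\ge t^kF(D^2u)$. Therefore
$$
\mathcal E(u)-\mathcal E(u_f)\ \ge\ \int_X(u_f-u)\,\sigma_k(D^{1,1}u)\qquad(u\in\mathcal A_f).
$$
For $f=0$ we have $u_f=0$, and this is an equality.

**The symmetric form of [WX, Proposition 1.2].** On $C^\infty(\overline X)$, the functional $\mathcal E$ is a homogeneous polynomial of degree $k+1$. Let $\Lambda$ be its polarization, which is symmetric by definition.

Identity (6) holds along $u+tv$ for any smooth $u$ and $v$. Write $\nabla v=\nabla_Mv+v_\nu\nu$ on $M$. The two boundary terms containing $v_\nu$ cancel as in (7), leaving
$$
\Lambda(v,u,\dots,u)=\frac1{k+1}\frac d{dt}\Big|_{t=0}\mathcal E(u+tv)
=-\int_Xv\,\sigma_k(D^{1,1}u)+\int_MP_u(v|_M).
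$$
Here $P_u$ is a linear differential operator on $M$. Its coefficients are homogeneous polynomials of degree $k$ in $u$ and its derivatives. Since $M$ is closed, the last integral equals $\int_Mv\,P_u^*1$, where $P_u^*$ is the formal adjoint. Let $\mathcal B$ be the polarization of $u\mapsto P_u^*1$. Then $\mathcal B$ is a multilinear differential operator, and
$$
-\int_Xv\,\sigma_k(D^{1,1}w^1,\dots,D^{1,1}w^k)+\int_Mv\,\mathcal B(w^1,\dots,w^k)=\Lambda(v,w^1,\dots,w^k)
$$
is symmetric in all $k+1$ arguments.

**The real case.** For $F(S)=\sigma_k(S)$ on real symmetric matrices, identity (4) becomes
$$
F(S+s\,\xi\otimes\xi)=F(S)+s\,\sigma_{k-1}(S|_{\xi^\perp}).
$$
Section 2 then applies with $Q(u)=\int_0^{u_\nu}\sigma_{k-1}(\nabla_M^2f+sL)\,ds$. This gives the Dirichlet principle for the real $k$-Hessian equation, first proved in [CW].
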